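\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{lemma}{Lemma}
\newtheorem{theorem}{Theorem}
\newtheorem{example}{Example}
\newtheorem{definition}{Definition}
\newcommand{\C}{\mathbb C}
\newcommand{\Ann}{\operatorname{Ann}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\fa}{\mathfrak a}
\newcommand{\fm}{\mathfrak m}
\newcommand{\cS}{\mathcal S}
\newcommand{\cZ}{\mathcal Z}
\newcommand{\cN}{\mathcal N}

\begin{document}

\title{Classification of multi-component Sine-Gordon type systems with first-order B\"acklund transformations}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine all systems $u_{xt}=F(u)$, with any number of components and $\det F'\not\equiv0$, which admit a nondegenerate autonomous first-order B\"acklund transformation. They are exactly the systems $u_{xt}=(1-\sigma^{-1})(c\,e^{\sigma u-u})$, where $\sigma$ is an automorphism of a finite-dimensional commutative algebra $R$, $c\in R$, and $u$ takes values in $(\sigma-1)R$, on which $\sigma-1$ is invertible. We assume no Lagrangian, no exponential form of $F$, and no linearity of the transformation in the derivatives. As applications, we find all first-order B\"acklund transformations of the $Z_n$-Sine-Gordon equation and all real Lagrangian systems in the list. Every system in the list has a nonlinear superposition formula and a Lax pair.
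\end{abstract}

\tableofcontents

\section{Introduction}

The Sine-Gordon equation governs surfaces of constant negative curvature, dislocations in crystals and long Josephson junctions. Its B\"acklund transformation produces new solutions by solving ordinary differential equations. One source of multi-component versions is to let the field take values in a commutative algebra; see \cite{SZ} for this construction in general. Yang and Li \cite{YL} applied it with $Z_n=\C[\Gamma]/(\Gamma^n)$, and gave a B\"acklund transformation with one scalar parameter for the $Z_n$-Sine-Gordon and $Z_n$-Sinh-Gordon systems.

This raises the converse question: which systems $u_{xt}=F(u)$ have such a transformation, and is a commutative algebra always responsible for it?

For one component, the answer $F''=kF$ goes back to \cite{MS,DB,Sh}, and more general scalar equations are studied in \cite{CI}. For several components, Fordy and Gibbons \cite{FG} found the B\"acklund transformation of the periodic Toda lattice. Toda equations attached to a commutative algebra with an automorphism occur in the theory of continuum Lie algebras of Saveliev and Vershik \cite{SV,Ve}. The closest converse results known to us are due to Bowcock, Corrigan and Zambon \cite{BCZ} and Corrigan and Zambon \cite{CZ}. They study the related sewing conditions at a defect and find that only Toda theories of type $A$ occur. Their argument assumes Lagrangian systems with Toda potentials, an exponential defect potential, and conditions linear in the derivatives with constant matrices. It is remarked in \cite{CZ} that field-dependent matrices might be needed for other root systems.

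Here we answer the converse question for arbitrary holomorphic $F$ with $\det F'\not\equiv0$. Constancy of the matrices, the form of the nonlinearity and the commutative algebra are all conclusions. The resulting list contains the $Z_n$-systems, the Toda chains of type $A$, twisted systems and polynomial systems. The new result is this classification (Theorem \ref{main}). The existence statement, Theorem \ref{exist}, and the formulas of Section 8 carry the known Toda formulas \cite{FG} over to algebras. We do not treat $\det F'\equiv0$, explicit dependence on $x,t$, or transformations with auxiliary fields such as those of \cite{CZ2,BB}.

Section 2 defines the transformations and Section 3 states the classification. Section 4 reduces the problem to a functional equation, which is solved in Sections 5 and 6. Section 7 treats the $Z_n$-Sine-Gordon equation and Lagrangian systems. Section 8 gives the superposition formula and the Lax equations.

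\section{The classical Sine-Gordon equation and first-order transformations}

The equation $u_{xt}=\sin u$ has the B\"acklund transformation
\begin{equation}\label{classical}
\Big(\frac{v+u}{2}\Big)_x=a\sin\frac{v-u}{2},\qquad
\Big(\frac{v-u}{2}\Big)_t=a^{-1}\sin\frac{v+u}{2}.
\end{equation}
The transformation of \cite{YL} is \eqref{classical} with $u,v\in Z_n$ and $a\in\C^\times$. (The second line of their Theorem 1 is printed with differences on the right, where sums are needed.)

Let $V=\C^m$. All maps are holomorphic, and a prime denotes the Jacobian matrix. Real analytic systems are included by complexification. Consider two $V$-valued systems
\begin{equation}\label{FG}
u_{xt}=F(u),\qquad v_{xt}=G(v),
\end{equation}
and relations $v_x=P(u,v,u_x,u_t)$, $v_t=Q(u,v,u_x,u_t)$. We require that the $t$-derivative of $P$ and the $x$-derivative of $Q$ both reduce to $G(v)$ when these relations and $u_{xt}=F(u)$ are used. The coefficients of $u_{tt}$ and $u_{xx}$ show that $P$ is free of $u_t$ and $Q$ is free of $u_x$. Write $\xi=u_x$ and $\eta=u_t$.

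\begin{definition}\label{def}
A first-order B\"acklund transformation from $F$ to $G$ is a system
\[
v_x=P(u,v,\xi),\qquad v_t=Q(u,v,\eta),
\]
defined on a polydisc, such that
\begin{equation}\label{compat}
P_u\eta+P_vQ+P_\xi F(u)=G(v)=Q_u\xi+Q_vP+Q_\eta F(u),
\end{equation}
and such that $A=P_\xi$, $B=Q_\eta$ and $A-B$ are invertible.
\end{definition}

Invertibility of $A$ and $B$ means that the relations can be solved for $u_x,u_t$. Invertibility of $A-B$ means that their compatibility condition is exactly $u_{xt}=F(u)$. For $m=1$ these are the usual nondegeneracy conditions \cite{CI}.

\section{The $(R,\sigma)$-Toda systems and their B\"acklund transformations}

For an invertible linear map $\sigma$ we write
\[
s=\sigma-1,\qquad \bar s=1-\sigma^{-1}=\sigma^{-1}s .
\]

\begin{lemma}\label{funct}
Let $\sigma$ and $s$ be invertible on $V$. Put $p=v-u$, $q=\sigma u-v$, $\Phi=F\circ s^{-1}$ and $\Psi=G\circ s^{-1}$. The system
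\begin{equation}\label{pq}
p_x=f(q),\qquad q_t=g(p)
\end{equation}
is a B\"acklund transformation from $F$ to $G$ if and only if
\begin{equation}\label{E}
\begin{cases}
f'(q)g(p)=\Psi(\sigma p+q)-\Phi(p+q),\\
g'(p)f(q)=\sigma\Phi(p+q)-\Psi(\sigma p+q).
\end{cases}
\end{equation}
\end{lemma}

\begin{proof}
Substitute $P=\xi+f(q)$ and $Q=\sigma\eta-g(p)$ in \eqref{compat}, and use $p+q=su$, $\sigma p+q=sv$.
\end{proof}

Let $R$ be a finite-dimensional commutative associative unital $\C$-algebra with an automorphism $\sigma$, and let $R^\sigma$ be the fixed subalgebra. We call $(R,\sigma)$ \emph{admissible} if $s$ is invertible on $V=sR$, or equivalently if $R=R^\sigma\oplus sR$. The \emph{$(R,\sigma)$-Toda system} with coefficient $c\in R$ is
\begin{equation}\label{toda}
u_{xt}=(1-\sigma^{-1})\big(c\,e^{\sigma u-u}\big),\qquad u\in V=(\sigma-1)R .
\end{equation}

\begin{theorem}\label{exist}
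Let $(R,\sigma)$ be admissible and $a,b\in R$. Then
\begin{equation}\label{BT}
\begin{cases}
(v-u)_x=(1-\sigma^{-1})\big(b\,e^{\sigma u-v}\big),\\
(\sigma u-v)_t=(\sigma-1)\big(a\,e^{v-u}\big)
\end{cases}
\end{equation}
is a B\"acklund transformation from \eqref{toda} with $c=ab$ to \eqref{toda} with $c=\sigma(a)b$.
\end{theorem}

\begin{proof}
Here $f=\bar s(be^q)$, $g=s(ae^p)$, $\Phi(w)=\bar s(abe^w)$ and $\Psi(w)=\bar s(\sigma(a)be^w)$. We have
\[
f'(q)g(p)=\bar s\big(\sigma(a)be^{\sigma p+q}-abe^{p+q}\big),\qquad
g'(p)f(q)=s\big(abe^{p+q}-\sigma^{-1}(\sigma(a)be^{\sigma p+q})\big),
\]
which is \eqref{E}.
\end{proof}

\begin{example}
For $R=\C^{l+1}$ with the cyclic shift, \eqref{toda} is the periodic Toda chain, or the open chain if one component of $c$ vanishes. For $R=Z_n\times Z_n$ with $\sigma$ exchanging the factors, $c=-\frac14$ and $u=(-\frac{i}{2}\phi,\frac i2\phi)$, it is the $Z_n$-Sine-Gordon equation $\phi_{xt}=\sin\phi$.
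\end{example}

\begin{example}
Let $\tau$ be the automorphism $\Gamma\mapsto\mu\Gamma$ of $Z_2$, with $\mu\neq0,1$. Take $R=Z_2\times Z_2$, $\sigma(r_1,r_2)=(r_2,\tau r_1)$, $c=-\frac14$ and $u=(-\frac\phi2+y\Gamma,\frac\phi2+z\Gamma)$. We get
\[
\begin{cases}
\phi_{xt}=\sinh\phi,\\
4y_{xt}=e^{\phi}(y-z)+e^{-\phi}(y-\mu^{-1}z),\\
4z_{xt}=e^{\phi}(z-y)+e^{-\phi}(z-\mu y).
\end{cases}
\]
For $\mu\ne-1$ the Jacobian matrices at different points do not commute. So this is not the Sinh-Gordon equation over any commutative algebra.
\end{example}

\begin{example}
For $R=Z_4$, $\sigma\Gamma=-\Gamma$, $c=-\frac14$ and $u=-\frac12(y\Gamma+z\Gamma^3)$, we get the polynomial system $y_{xt}=y$, $z_{xt}=z+y^3/6$.
\end{example}

We say that $F$ has a \emph{polynomial summand} if, in some linear coordinates, the system decouples into a nonempty polynomial system and a second, possibly empty, system.

\begin{theorem}\label{main}
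Let $\det F'\not\equiv0$, and let a first-order B\"acklund transformation from $F$ to $G$ be given. After a linear change of $v$, there are an admissible pair $(R,\sigma)$, a linear identification $V=(\sigma-1)R$ and elements $a,b\in R$ such that the systems \eqref{FG} are \eqref{toda} with $c=ab$ and $c=\sigma(a)b$ respectively. If $F$ has no polynomial summand, the given transformation is \eqref{BT}.
\end{theorem}

By Theorems \ref{exist} and \ref{main}, \emph{a system with $\det F'\not\equiv0$ has a first-order B\"acklund transformation if and only if it is an $(R,\sigma)$-Toda system}. In Sections 4--6 we assume the hypotheses of Theorem \ref{main}.

\section{Reduction to a functional equation}

\begin{lemma}\label{const}
The matrices $A$ and $B$ are constant. After $v$ is replaced by $A^{-1}v$, the transformation has the form \eqref{pq} with $\sigma=A^{-1}B$.
\end{lemma}

\begin{proof}
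Let $z=(u,v)$ range over a polydisc $\Omega$. By analyticity we may shrink $\Omega$ freely, and we assume $\det F'\neq0$ on it. For $d\in V$ put
\[
X=(\xi,P),\quad Y=(\eta,Q),\quad W=(F(u),G(v)),\quad X_d=(d,Ad),\quad Y_d=(d,Bd).
\]
These are vector fields on $\Omega$, depending on the parameters $\xi,\eta$. Since $A-B$ is invertible, the $X_d$ and $Y_d$ together span $V\times V$ at each value of $(z,\xi,\eta)$.

Let $D_t=\partial_Y+F(u)\partial_\xi$ act on functions of $(z,\xi)$, with $\eta$ as a parameter. Let $D_x=\partial_X+F(u)\partial_\eta$ act on functions of $(z,\eta)$, with $\xi$ as a parameter. Then \eqref{compat} reads $D_tX=W=D_xY$. Differentiation in $\xi$ and $\eta$ gives
\begin{equation}\label{four}
D_tX_d=0,\qquad D_xY_d=0,\qquad \partial_{Y_d}X=0,\qquad \partial_{X_d}Y=0 .
\end{equation}

Let $\mathcal Y$ be the distribution on $\Omega$ spanned by the fields $Y$, for all $\eta$, and their iterated brackets. It contains the $Y_d$. Define $\mathcal X$ in the same way from $X$. We may assume that both have constant rank. Every iterated bracket of the operators $D_t$ has coefficients independent of $\xi$. This gives the following lifting property.

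\smallskip
(L) For $z\in\Omega$ and $\zeta\in\mathcal Y_z$ there is $k\in V$ such that $(\partial_\zeta+k\partial_\xi)h=0$ at $(z,\xi)$, for all $\xi$ and every $h$ annihilated by all $D_t$. The same holds for $\mathcal X$, $\eta$ and $D_x$.

\smallskip
\emph{Step 1: $\mathcal X=\mathcal Y=T\Omega$.} Let $I(z)$ be a local first integral of $\mathcal Y$, with Hessian $H$. Apply $D_x$ to $dI(Y)=0$ and $dI(Y_d)=0$, and then differentiate in $\xi$. We get
\[
H(X,Y)=-dI(W),\qquad H(X,Y_d)=H(X_k,Y)=H(X_k,Y_d)=0
\]
for all $d,k$. At a given point write $X=X_{k_1}+Y_{d_1}$ and $Y=X_{k_2}+Y_{d_2}$. Then
\[
H(X,Y)=H(Y_{d_1},Y)=H(Y_{d_1},Y_{d_2})=H(X,Y_{d_2})=0 .
\]
So $dI(W)=0$ for every such $I$, and $W\in\mathcal Y$ by the Frobenius theorem. By symmetry, $W\in\mathcal X$.

Each $D_t$ annihilates $X_d$, and also $dI(X_d)$ because $H(Y,X_d)=0$. Applying (L) with $\zeta=W$ to both gives $H(W,X_d)=0$. Each $D_x$ annihilates $Y_d$ and $dI(Y_d)$, so in the same way $H(W,Y_d)=0$. Hence $H(W,\cdot)=0$. Differentiating $dI(W)=0$ in $u$ now gives $I_uF'=0$, so $I_u=0$. Then $dI(Y_d)=0$ gives $I_vB=0$. Thus $I$ is constant and $\mathcal Y=T\Omega$. The same argument applies to $\mathcal X$.

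\emph{Step 2.} Let $\mathcal E_z$ be the span of $X_d(z,\xi)$ over all $d,\xi$. By Step 1 and (L), every $z$-derivative of $X_d$ lies in $\mathcal E_z$. Hence, near a point where its dimension is maximal, $\mathcal E_z$ is a constant subspace $\mathcal E$. In the same way the $Y_d$ span a constant subspace $\tilde{\mathcal E}$. By \eqref{four}, $Y$ is invariant under translations by $\mathcal E$, and $X$ under translations by $\tilde{\mathcal E}$.

Let $(d,k)\in\mathcal E\cap\tilde{\mathcal E}$. Differentiating \eqref{compat} along this vector gives $AF'd=G'k=BF'd$, so $d=0$. Therefore $\mathcal E$ contains no nonzero $Y_d$, and $\dim\mathcal E=m$. So the graph of $A$ is constant. The same holds for $B$.

Normalize $A=1$, $B=\sigma$. Then $\sigma$ and $s$ are invertible. By \eqref{four}, $P-\xi$ is a function of $\sigma u-v$, and $Q-\sigma\eta$ is a function of $v-u$.
\end{proof}

It remains to solve \eqref{E}, given that $\Phi'(w_*)$ is invertible at some point $w_*$. We record two consequences of \eqref{E}. Adding the equations gives
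\begin{equation}\label{sum}
s\Phi(p+q)=f'(q)g(p)+g'(p)f(q).
\end{equation}
Differentiating them with $\sigma p+q$ fixed gives
\begin{equation}\label{span}
\operatorname{im}\Phi'\subset\operatorname{span}_{q,d}\{f'(q)d\},\qquad
\sigma\operatorname{im}\Phi'\subset\operatorname{span}_{p,d}\{g'(p)d\}.
\end{equation}
In particular the values of $f$ span $V$, and so do the values of $g$.

\begin{lemma}\label{split}
The maps $f,g,\Phi,\Psi$ are exponential polynomials. There is a $\sigma$-invariant decomposition $V=V_0\oplus V_1$ along which they all decouple. On $V_0$ they are polynomials, and on $V_1$ all their exponents are nonzero.
\end{lemma}

\begin{proof}
Differentiating \eqref{sum} with $p+q$ fixed gives
\[
f''(q)(d,g(p))-g''(p)(d,f(q))=f'(q)g'(p)d-g'(p)f'(q)d .
\]
Let $p$ run through $m$ points at which the values of $g$ form a basis. We see that the second derivatives of $f$ are constant linear combinations of the entries of $f$ and $f'$. These entries thus span a finite-dimensional space closed under differentiation, so $f$ is an exponential polynomial. The same holds for $g$, and then for $\Phi$ and $\Psi$. Hence \eqref{E} holds on all of $V\times V$.

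Write $f=\sum_{\alpha\in V^*}f_\alpha$, where $f_\alpha$ is $e^{\alpha}$ times a polynomial, and similarly for $g,\Phi,\Psi$. Comparing exponents in \eqref{E} gives
\begin{equation}\label{Ew}
\begin{cases}
f_\beta'(q)g_\alpha(p)=\delta_{\alpha,\beta\sigma}\Psi_\beta(\sigma p+q)-\delta_{\alpha\beta}\Phi_\alpha(p+q),\\
g_\alpha'(p)f_\beta(q)=\delta_{\alpha\beta}\,\sigma\Phi_\alpha(p+q)-\delta_{\alpha,\beta\sigma}\Psi_\beta(\sigma p+q).
\end{cases}
\end{equation}
Put $f^0=f_0$, $f^1=f-f_0$, and likewise for the other maps. Let $U_i^f$ and $U_i^g$ be the spans of the values of $f^i$ and $g^i$, and let $V_i=U_i^f+U_i^g$. By \eqref{Ew}, each quadruple $(f^i,g^i,\Phi^i,\Psi^i)$ solves \eqref{E}. Also, for $k\ne i$, the map $f^i$ is invariant under translations by $U_k^g$, and $g^i$ under translations by $U_k^f$.

By \eqref{sum}, $s\Phi^i$ takes values in $V_i$ and is invariant under translations by $V_k$. Since $\Phi'(w_*)$ is invertible, $V=V_0\oplus V_1$ and $s(\Phi^i)'(w_*)$ has image $V_i$. Since the values of $f$ and of $g$ each span $V$, we get $U^f_i=U^g_i=V_i$. By \eqref{span}, $\operatorname{im}(\Phi^i)'\subset V_i$. So $V_i\subset sV_i$, and $V_i$ is $\sigma$-invariant. Thus $f^i$ and $g^i$ map into $V_i$ and depend only on the $V_i$-component. By \eqref{E}, the same is true of $\Phi^i$ and $\Psi^i$.
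\end{proof}

We use the following notation for both summands. The symmetric algebra $\cS$ of $V$ acts on maps $h:V\to V$ by differential operators with constant coefficients, so that $d\cdot h=h'd$ for $d\in V$. The map $\sigma$ extends to an automorphism of $\cS$, and $r\cdot(h\circ\sigma)=(\sigma(r)\cdot h)\circ\sigma$. Put
\[
\Ann h=\{r\in\cS: r\cdot h=0\},\qquad [h](r)=(r\cdot h)(0).
\]
For an exponential polynomial $h$, Taylor's formula reads $h(w)=[h](e^w)$, with $e^w$ computed in the finite-dimensional algebra $\cS/\Ann h$. For $\alpha\in V^*$, let $\fm_\alpha$ be the maximal ideal generated by the elements $d-\alpha(d)$, $d\in V$. Then $\sigma^{-1}\fm_\alpha=\fm_{\alpha\sigma}$.

\section{The exponential systems}

\begin{lemma}\label{expo}
Suppose $V=V_1$. There are an admissible pair $(R,\sigma)$ with $V=sR$ and elements $a,b\in R$ such that $f(q)=\bar s(be^q)$ and $g(p)=s(ae^p)$. The automorphism $\sigma$ maps no local factor of $R$ to itself.
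\end{lemma}

\begin{proof}
Since $s$ is invertible, $\alpha\sigma\neq\alpha$ for $\alpha\ne0$. Put
\[
\fa_\alpha=\Ann\Phi_\alpha,\qquad C_\alpha=\cS/\fa_\alpha,\qquad \varepsilon_\alpha=[\Phi_\alpha],\qquad h_\alpha=\Phi_\alpha(0),
\]
and let $j_\alpha:\cS\to C_\alpha$ be the quotient map. If $\Phi_\alpha\neq0$, then $C_\alpha$ is local, and $d\in V$ is a unit in it exactly when $\alpha(d)\neq0$.

\emph{Step 1: congruences.} Let $r\in\cS$. Apply $r$ in the variable $p$ to the first line of \eqref{Ew}, at $p=0$. Apply $r$ in the variable $q$ to the second line, at $q=0$. This gives
\begin{align*}
[g_\alpha](r)\cdot f_\beta&=\delta_{\alpha,\beta\sigma}\,\sigma(r)\cdot\Psi_\beta-\delta_{\alpha\beta}\,r\cdot\Phi_\alpha,\\
[f_\beta](r)\cdot g_\alpha&=\delta_{\alpha\beta}\,r\cdot(\sigma\Phi_\alpha)-\delta_{\alpha,\beta\sigma}\,\sigma^{-1}(r)\cdot(\Psi_\beta\circ\sigma).
\end{align*}
In particular,
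\begin{equation}\label{r1}
g_\alpha(0)\cdot f_\alpha=-\Phi_\alpha,\qquad f_\alpha(0)\cdot g_\alpha=\sigma\Phi_\alpha ,
\end{equation}
so $\fa_\alpha$ contains $\Ann f_\alpha$ and $\Ann g_\alpha$. Comparing a general $r$ with $r=1$, we obtain, modulo $\fa_\gamma$,
\begin{equation}\label{cong}
[f_\alpha](r)\equiv\begin{cases}r f_\alpha(0),&\gamma=\alpha,\\ \sigma^{-1}(r)f_\alpha(0),&\gamma=\alpha\sigma,\\0,&\text{otherwise},\end{cases}
\qquad
[g_\alpha](r)\equiv\begin{cases}r g_\alpha(0),&\gamma=\alpha,\\ \sigma(r)g_\alpha(0),&\gamma=\alpha\sigma^{-1},\\0,&\text{otherwise}.\end{cases}
\end{equation}
By \eqref{r1}, $\varepsilon_\alpha(r)=-[f_\alpha](rg_\alpha(0))$ and $\sigma\varepsilon_\alpha(r)=[g_\alpha](rf_\alpha(0))$. Hence, modulo $\fa_\gamma$,
\begin{equation}\label{cong2}
\varepsilon_\alpha(r)\equiv\begin{cases}r h_\alpha,&\gamma=\alpha,\\ \sigma^{-1}(r)h_\alpha,&\gamma=\alpha\sigma,\\0,&\text{otherwise},\end{cases}
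\qquad
\sigma\varepsilon_\alpha(r)\equiv\begin{cases}r\,\sigma(h_\alpha),&\gamma=\alpha,\\ \sigma(r)\sigma(h_\alpha),&\gamma=\alpha\sigma^{-1},\\0,&\text{otherwise},\end{cases}
\end{equation}
and
\begin{equation}\label{hh}
h_\alpha\equiv-\sigma(h_\alpha)\equiv-f_\alpha(0)g_\alpha(0)\pmod{\fa_\alpha}.
\end{equation}
So $\alpha(\sigma h_\alpha)=-\alpha(h_\alpha)$. It follows that in each of the four nonzero cases of \eqref{cong2}, the value of $\gamma$ on the multiplier $h_\alpha$ or $\sigma(h_\alpha)$ is $\pm\alpha(h_\alpha)$. Let
\[
\Lambda=\{\alpha:\alpha(h_\alpha)\neq0\}.
\]

\emph{Step 2: the exponents in $\Lambda$ determine $V$.} Filter $V$ by
\[
V^{(k)}=V\cap\bigcap_\gamma(\fm_\gamma^k+\fa_\gamma).
\]
A vector lying in every $\fa_\gamma$ lies in $\ker\Phi'(w_*)$. So $V^{(k)}=0$ for large $k$. We have $s\Phi_\alpha'(w)d=s\varepsilon_\alpha(e^wd)$. By \eqref{cong2}, the operator $s\Phi'_\alpha(w)$ preserves each $V^{(k)}$, and it maps $V^{(k)}$ into $V^{(k+1)}$ if $\alpha\notin\Lambda$.

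Thus $\sum_{\alpha\in\Lambda}s\Phi_\alpha'(w_*)$ and $s\Phi'(w_*)$ induce the same maps on the graded pieces, and the former is invertible too. Consequently
\begin{equation}\label{inj}
j=(j_\alpha):V\to\prod_{\alpha\in\Lambda}C_\alpha\ \text{ is injective},\qquad V=\sum_{\alpha\in\Lambda}\varepsilon_\alpha(C_\alpha).
\end{equation}

\emph{Step 3: the action of $\sigma$.} For $\alpha\in\Lambda$ define $\theta_\alpha:C_\alpha\to V$ by $\theta_\alpha(r)=\varepsilon_\alpha(r/h_\alpha)$. By \eqref{cong2} and \eqref{hh},
\begin{equation}\label{theta}
j_\alpha\theta_\alpha=1,\qquad j_\alpha\sigma\theta_\alpha=-1 .
\end{equation}
By \eqref{hh}, neither $f_\alpha(0)$ nor $g_\alpha(0)$ lies in $\fm_\alpha$. So they act invertibly on the maps of exponent $\alpha$, and \eqref{r1} gives
\begin{equation}\label{fgalpha}
f_\alpha(q)=\theta_\alpha(b_\alpha e^q),\qquad g_\alpha(p)=\sigma\theta_\alpha(a_\alpha e^p),
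\end{equation}
with the units $b_\alpha=j_\alpha f_\alpha(0)$ and $a_\alpha=-j_\alpha g_\alpha(0)$.

Suppose that $\alpha$ and $\alpha\sigma$ both lie in $\Lambda$. Taking $r\in\fa_\alpha$ in the first formula of \eqref{cong2} gives $\sigma^{-1}\fa_\alpha\subset\fa_{\alpha\sigma}$. The second formula, applied to $\alpha\sigma$, gives $\sigma\fa_{\alpha\sigma}\subset\fa_\alpha$. So $\sigma$ induces an isomorphism $C_{\alpha\sigma}\to C_\alpha$, with $j_\alpha\sigma=\sigma j_{\alpha\sigma}$. Together with \eqref{cong2} and \eqref{theta}, this yields, for $\alpha\in\Lambda$ and $r\in C_\alpha$,
\begin{equation}\label{jtheta}
j\theta_\alpha(r)=r-\sigma^{-1}r,\qquad j\sigma\theta_\alpha(r)=\sigma r-r .
\end{equation}
Here the term $\sigma^{-1}r$ is omitted if $\alpha\sigma\notin\Lambda$, and the term $\sigma r$ is omitted if $\alpha\sigma^{-1}\notin\Lambda$.

\emph{Step 4: the algebra.} Under $\alpha\mapsto\alpha\sigma$, the finite set $\Lambda$ splits into cycles of length at least two and maximal strings.

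To a cycle we attach the product of its algebras $C_\alpha$, with the automorphism found in Step 3.

For a string $\alpha_1,\dots,\alpha_l$, with $\alpha_{i+1}=\alpha_i\sigma$, we identify the $C_{\alpha_i}$ with one algebra $C$ by means of $\sigma$. We attach to it $C^{l+1}$, with indices modulo $l+1$ and $(\sigma y)_i=y_{i+1}$. We extend $j$ by the component $j_0=-\sum_{i=1}^l j_{\alpha_i}$ at the new index $0$.

Let $R$ be the product of all these algebras. For the extended map $j:V\to R$, the formulas \eqref{jtheta} hold with no term omitted. By \eqref{inj}, $j$ is therefore injective, commutes with $\sigma$, and has image $\bar sR=sR$. Identify $V$ with $sR$. The pair $(R,\sigma)$ is admissible because $s$ is invertible on $V$. Now \eqref{fgalpha} reads
\[
f_\alpha=\bar s(b_\alpha e^q),\qquad g_\alpha=s(a_\alpha e^p)\qquad(\alpha\in\Lambda).
\]

Finally, let $\beta\notin\Lambda$. By \eqref{cong}, $j_\gamma f_\beta=0$ for $\gamma\in\Lambda$ unless $\gamma=\beta\sigma$. In that case $\gamma$ is the first element $\alpha_1$ of a string, and
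\[
j_{\alpha_1}f_\beta(q)=k\,e^{(\sigma^{-1}q)_1}=k\,e^{q_0}
\]
for some $k\in C$. So $f_\beta=\bar s(b_\beta e^q)$, where $b_\beta$ is $-k$ placed at the index $0$. Similarly, $g_\beta=0$ unless $\beta\sigma^{-1}$ is the last element $\alpha_l$ of a string. Then $j_{\alpha_l}g_\beta(p)=k'e^{p_0}$, so $g_\beta=s(a_\beta e^p)$, where $a_\beta$ is $k'$ placed at the index $0$. Summing over all exponents proves the lemma.
\end{proof}

\section{The polynomial systems}

\begin{lemma}\label{poly}
Suppose $V=V_0$. There are an admissible pair $(R,\sigma)$ with $V=sR$ and elements $a,b\in R$ such that $\Phi(w)=\bar s(abe^w)$ and $\Psi(w)=\bar s(\sigma(a)be^w)$. The elements of $V$ are nilpotent in $R$.
\end{lemma}

\begin{proof}
\emph{Step 1: normalization.} For $r_1,r_2\in\cS$, apply $r_1$ in $p$ and $r_2$ in $q$ to \eqref{E}. This shows that
\[
(r_2\cdot f,\ r_1\cdot g,\ r_1r_2\cdot\Phi,\ \sigma(r_1)r_2\cdot\Psi)
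\]
is again a solution. By \eqref{span}, $[f](\fm_0)=[g](\fm_0)=V$. So we can choose $r_1,r_2\in1+\fm_0$ such that $r_2\cdot f$ and $r_1\cdot g$ vanish at $0$. On polynomials of bounded degree these operators have inverses $\rho_1,\rho_2\in\cS$. In particular the values of $r_1r_2\cdot\Phi$ still span $V$.

It suffices to show that the new $\Phi$ and $\Psi$ both equal $\bar s(\kappa e^w)$, for an admissible pair and some $\kappa\in R^\sigma$. Indeed, the original maps then have the required form, with $a$ and $b$ the images of $\rho_1$ and $\kappa\rho_2$ in $R$. So we assume that $f(0)=g(0)=0$ and that the values of $\Phi$ span $V$.

\emph{Step 2: a first algebra.} Put $M=g'(0)$, $N=f'(0)$ and $L=\Phi'(0)$. Setting $p=0$ or $q=0$ in \eqref{E} gives
\[
\Psi=\Phi,\qquad \Phi\circ\sigma=\sigma\Phi,\qquad Ng=s\Phi=Mf .
\]
Hence $M$ and $N$ are invertible, $L$ commutes with $\sigma$, and $NM=MN=sL$. The maps $f,g,\Phi$ have a common annihilator $\fa$. It is $\sigma$-invariant, and $V\cap\fa=0$ since $L$ is invertible. So $V$ embeds in $R_0=\cS/\fa$, and its elements are nilpotent there.

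Applying $r\in\cS$ in $p$ to the first line of \eqref{E}, at $p=0$, gives $[g](r)\cdot f=(\sigma r-r)\cdot\Phi$. The case $r=d\in V$, and the analogous identity from the second line, are
\begin{equation}\label{lin}
(Md)\cdot f=(sd)\cdot\Phi,\qquad (Nd)\cdot g=\sigma\big((\bar sd)\cdot\Phi\big).
\end{equation}
Use the first of these with $d=M^{-1}[g](r)$. We find
\[
\sigma r-r=sM^{-1}[g](r)\quad\text{in }R_0 .
\]
Therefore $V=sR_0$, the pair $(R_0,\sigma)$ is admissible, and $[g]=M\pi$, where $\pi:R_0\to V$ is the projection along $R_0^\sigma$. It follows that
\[
g(p)=M\pi(e^p),\qquad f(q)=N\pi(e^q),\qquad \Phi(w)=L\pi(e^w).
\]

\emph{Step 3: the operator $\kappa=\bar s^{-1}L$.} Consider the algebra
\[
\cZ=\{Z\in\End V:\ Z\pi(rd)=\pi(r\,Zd)\ \text{for all }r\in R_0,\ d\in V\}.
\]
It is stable under $Z\mapsto Z^\sigma=\sigma Z\sigma^{-1}$ and under taking inverses. We claim that $\kappa\in\cZ$.

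The identities \eqref{lin} read $N\pi(r\,Md)=L\pi(r\,sd)$ and $M\pi(r\,Nd)=\sigma L\pi(r\,\bar sd)$. So the operators
\[
Z_1=Ms^{-1}=N^{-1}L,\qquad Z_2=N\bar s^{-1}=M^{-1}\sigma L
\]
belong to $\cZ$. They satisfy $L=Z_2\bar sZ_1$ and $\sigma L=Z_1sZ_2$.

Let $\cN$ be the space of $R_0^\sigma$-linear maps $Z:V\to V$ with $Z\pi(dk)=0=\pi(d\,Zk)$ for all $d,k\in V$. Since $R_0=R_0^\sigma\oplus V$, we have $\cN\subset\cZ$. The space $\cN$ is stable under left and right multiplication by $\cZ$ and by $\sigma^{\pm1}$. An element $Z\in\cZ$ lies in $\cN$ as soon as it kills every $\pi(dk)$. For $Z,\tilde Z\in\cZ$ we have
\[
Z\tilde Z\pi(dk)=\pi(Zd\;\tilde Zk)=\tilde ZZ\pi(dk),
\]
so $[\cZ,\cZ]\subset\cN$.

The relation $Z_1sZ_2=\sigma Z_2\bar sZ_1$ can be written as $Z_3\sigma=Z_4$, where
\[
Z_3=Z_1Z_2^\sigma-Z_2^\sigma Z_1^\sigma\in\cZ,\qquad Z_4=Z_1Z_2-Z_2^\sigma Z_1\in\cZ .
\]
For $d,k\in V$ it follows that
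\[
Z_4\pi(dk)=Z_3\pi\big(\sigma(d)\sigma(k)\big)=\pi\big(\sigma(d)\,Z_4k\big)=Z_4\pi\big(\sigma(d)\,k\big).
\]
As $s$ is invertible on $V$, this gives $Z_4\in\cN$. Hence $(Z_2-Z_2^\sigma)Z_1=Z_4-[Z_1,Z_2]\in\cN$. So $Z_2$ commutes with $\sigma^{\pm1}$ modulo $\cN$. Since $\bar s^{-1}$ is a polynomial in $\sigma$,
\[
\kappa=\bar s^{-1}Z_2\bar sZ_1\equiv Z_2Z_1\pmod{\cN}.
\]
This proves the claim.

\emph{Step 4: adjoining $\kappa$.} Let $K\subset\cZ$ be the algebra generated by $\kappa$ and the multiplications by elements of $R_0^\sigma$. It is commutative and commutes with $\sigma$. Let $R=K\oplus V$, with the natural action of $K$ on $V$. Define the product of $d,k\in V$ to be $\langle d,k\rangle+\pi(dk)$, where $\langle d,k\rangle\in K$ is multiplication by $dk-\pi(dk)\in R_0^\sigma$.

For $y\in V$ we have $\langle d,k\rangle y=\pi(dky)-\pi(\pi(dk)y)$. Since $K\subset\cZ$, this shows that the product on $R$ is $K$-bilinear. The natural map $R_0\to R$ is multiplicative and is the identity on $V$, so the product is associative on triples from $V$. Thus $R$ is a commutative associative algebra.

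Extend $\sigma$ by the identity on $K$. Then $(R,\sigma)$ is admissible, $\kappa\in R^\sigma$, and $\Phi(w)=\bar s\kappa\pi(e^w)=\bar s(\kappa e^w)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
By Lemmas \ref{funct}, \ref{const} and \ref{split}, the transformation is a direct sum of solutions of \eqref{E} on $V_0$ and $V_1$. Lemma \ref{poly} identifies $\Phi$ and $\Psi$ on $V_0$. Lemma \ref{expo} identifies $f$ and $g$ on $V_1$. These determine $\Phi$ and $\Psi$ through \eqref{E}, so the latter are the maps in the proof of Theorem \ref{exist}. Now take the product of the two admissible pairs. If $F$ has no polynomial summand, then $V_0=0$ and the transformation is \eqref{BT}.
\end{proof}

\begin{example}
The condition in the last sentence of Theorem \ref{main} is needed. For any invertible matrices $N$, $\sigma$, $\sigma-1$, the relations
\[
(v-u)_x=N(\sigma u-v),\qquad(\sigma u-v)_t=N^{-1}(v-u)
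\]
form a B\"acklund transformation of $u_{xt}=u$. If it has the form \eqref{BT}, then $f(0)=0$ gives $b\in R^\sigma$, so $N$ must commute with $\sigma$.
\end{example}

\section{The $Z_n$-Sine-Gordon equation and Lagrangian systems}

\begin{theorem}\label{zn}
Every first-order B\"acklund transformation from the $Z_n$-Sine-Gordon equation to any system $v_{xt}=G(v)$ becomes, after an affine change of $v$, the transformation \eqref{classical} with an invertible parameter $a\in Z_n$. Every invertible $a$ occurs, and the target is again the $Z_n$-Sine-Gordon equation.
\end{theorem}

\begin{proof}
Here $V=Z_n$ and $F'(0)=1$. The map $\Phi(w)=\sin(s^{-1}w)$ has exactly two exponents $\pm\chi$, both nonzero, so $V=V_1$. The derivatives of $\Phi_{\pm\chi}$ are its multiples by elements of $Z_n$, so $\dim C_{\pm\chi}=n$. The two numbers $\alpha(h_\alpha)$, $\alpha=\pm\chi$, are equal, and $\Lambda\neq\emptyset$ by \eqref{inj}. So $\Lambda=\{\pm\chi\}$.

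Since $\dim C_\chi=\dim V$, equation \eqref{theta} gives $\sigma=-1$. Thus $\Phi(w)=-\sin(w/2)$, and $\Lambda$ is a cycle, so $f$ and $g$ have no other exponents. By \eqref{fgalpha},
\[
f=b_+e^{iq/2}+b_-e^{-iq/2},\qquad g=a_+e^{ip/2}+a_-e^{-ip/2},
\]
with $a_\pm,b_\pm\in Z_n$. Equation \eqref{sum} gives $a_+b_+=a_-b_-=-1$.

A translation of $v$ by $k$ multiplies $a_\pm$ by $e^{\pm ik/2}$. Every unit of $Z_n$ is an exponential, so we can arrange $a_-=-a_+$. Then $g=-2a^{-1}\sin(p/2)$ and $f=-2a\sin(q/2)$, with $a=i/a_+$. Replacing $v$ by $-v$ gives \eqref{classical}. Conversely, for every invertible $a$ these $f$ and $g$ satisfy \eqref{E} with $\Psi=\Phi$.
\end{proof}

So the full family has $n$ parameters, of which \cite{YL} has one. The substitution $u\mapsto iu$ gives the same statement for the $Z_n$-Sinh-Gordon equation.

\begin{example}
Let $n=2$, $a=a_0+a_1\Gamma$ and $u=0$. Then $v=4\arctan e^{ax+a^{-1}t+k}$. With $\vartheta=a_0x+a_0^{-1}t+k_0$, its components are
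\[
v_0=4\arctan e^{\vartheta},\qquad v_1=\frac{2\big(a_1(x-a_0^{-2}t)+k_1\big)}{\cosh\vartheta}.
\]
A scalar parameter produces only the term with $k_1$.
\end{example}

\begin{theorem}\label{lag}
Let $F$ be the gradient of a real analytic function on a domain in Euclidean $\mathbb R^m$, with $\det F'\not\equiv0$. The system $u_{xt}=F(u)$ has a first-order B\"acklund transformation if and only if, in complex linear coordinates, it is a direct sum of an affine-linear system and open or periodic Toda chains of type $A$.
\end{theorem}

\begin{proof}
Toda chains are covered by Theorem \ref{exist}. An affine-linear system with invertible matrix $T$ is translated to $u_{xt}=Tu$, which has the transformation $(v+u)_x=v-u$, $(v-u)_t=T(v+u)$.

Conversely, let $R$ be the algebra constructed in the proof of Theorem \ref{main}, and let $\mathfrak n$ be its nilradical. The matrices $F'(u)$ are real symmetric for real $u$. So the complex algebra $\mathcal B$ generated by all $F'(u)$ is closed under Hermitian conjugation, and has no nonzero nilpotent ideal.

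By \eqref{toda}, $\mathcal B$ preserves the filtration $V\cap\mathfrak n^k$. For $d\in V\cap\mathfrak n$, the derivative $\partial_dF'(u)\in\mathcal B$ strictly raises this filtration. So it generates a nilpotent ideal, and $\partial_dF'=0$.

Since $V_0\subset\mathfrak n$, the polynomial part is affine-linear. For $d\in V_1\cap\mathfrak n$, the vector $F'(u)d$ is constant and has only nonzero exponents. So it vanishes, and $d=0$. Hence $\sigma$ fixes every nilpotent element of the algebra in Lemma \ref{expo}. As $\sigma$ moves every local factor, that algebra has no nonzero nilpotents. It is therefore a product of copies of $\C$, permuted in cycles. Each cycle gives a Toda chain, in which at most one component of $c$ vanishes because $\det F'\not\equiv0$.
\end{proof}

The Cartan matrix of a Toda system is invariant under linear changes of the field. So an indecomposable finite or affine Toda system whose Cartan matrix is not of type $A_l$ or $A_l^{(1)}$ has no transformation in the sense of Definition \ref{def}. This holds even with field-dependent matrices and nonlinear dependence on the derivatives. It settles, for B\"acklund transformations, the possibility raised for defect conditions in \cite{CZ}.

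\section{Nonlinear superposition formula and Lax equations}

For an invertible $\lambda\in R^\sigma$, the choice $a=\lambda$, $b=c/\lambda$ in \eqref{BT} gives a transformation $\mathsf B_\lambda$ of \eqref{toda} to itself. Put $E=ce^{su}$.

\begin{theorem}
Let $v_i$ be a $\mathsf B_{\lambda_i}$-transform of a solution $u$ of \eqref{toda}, for $i=1,2$. Put $y_i=\lambda_ie^{v_i-u}$, and suppose that $\Delta=y_2-y_1$ is invertible. Then
\[
\omega=v_1+v_2-u+(\sigma-1)\log\Delta
\]
is a $\mathsf B_{\lambda_2}$-transform of $v_1$ and a $\mathsf B_{\lambda_1}$-transform of $v_2$. Moreover, \eqref{toda} is the compatibility condition of the Lax pair
\[
\psi_t=u_t\psi+\lambda\,\sigma\psi,\qquad \psi_x=-\lambda^{-1}\sigma^{-1}(E\psi),\qquad \psi\in R,\ \lambda\in\C^\times .
\]
\end{theorem}

\begin{proof}
By \eqref{BT}, $(y_i)_t=y_i\,s(u_t-y_i)$ and $(y_i)_x=E-y_i\,\sigma^{-1}(E/y_i)$. Also $\lambda_2e^{\omega-v_1}=y_2\sigma(\Delta)/\Delta$ and $ce^{sv_1}=E\sigma(y_1)/y_1$. Therefore
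\begin{align*}
(\sigma v_1-\omega)_t&=s\Big(y_2-s(y_1)+\frac{y_2\,s(y_2)-y_1\,s(y_1)}{\Delta}\Big)=s\Big(\frac{y_2\,\sigma(\Delta)}{\Delta}\Big)=s\big(\lambda_2e^{\omega-v_1}\big),\\
(\omega-v_1)_x&=\bar s\Big(\frac{E}{y_2}+\frac{E}{\sigma(\Delta)}\Big(\frac{\sigma(y_1)}{y_1}-\frac{\sigma(y_2)}{y_2}\Big)\Big)=\bar s\Big(\frac{E\,\sigma(y_1)\,\Delta}{y_1y_2\,\sigma(\Delta)}\Big)=\bar s\Big(\frac{c}{\lambda_2}e^{\sigma v_1-\omega}\Big).
\end{align*}
The formula for $\omega$ is symmetric in the two indices, because $s$ kills the scalar $\log(-1)$. For the Lax pair, the identity $E_t=E(\sigma u_t-u_t)$ gives $(\psi_t)_x-(\psi_x)_t=(u_{xt}-\bar sE)\psi$.
\end{proof}

By Theorem \ref{main}, a system with $\det F'\not\equiv0$ which has a single first-order B\"acklund transformation therefore has a whole family of them, a superposition formula and a Lax pair.

\end{document}
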